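\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{definition}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\bi}{\mathbf{i}}
\newcommand{\bj}{\mathbf{j}}
\newcommand{\op}{2\to 2}
\DeclareMathOperator{\tr}{tr}

\title{The Hanson-Wright Inequality for Random Tensors\\ by Integration by Parts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the moment bounds of Bamberger, Krahmer and Ward for $X^\top AX$, where $X=X^{(1)}\otimes\dots\otimes X^{(d)}$ is a Kronecker product of independent subgaussian vectors. The matching Gaussian lower bound is included. The deep ingredient of the original proof, Lata{\l}a's estimate for Gaussian chaos, is obtained here in a few lines from integration by parts, the chain rule and H\"older's inequality. One inequality for a single coordinate replaces all decoupling and comparison theorems. We also derive the concentration inequality for $\|AX\|_2$.
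\end{abstract}

\section{Introduction}

\subsection{Background and studied objects}

The Hanson-Wright inequality controls the fluctuations of a quadratic form in independent subgaussian variables by two norms of its matrix. In terms of moments it reads as follows.

\begin{thm}[\cite{HW,RV}]\label{thm:hw}
Let $A\in\R^{n\times n}$ and let $X\in\R^n$ have independent, centered entries of subgaussian norm at most $L$. With an absolute constant $C$, for all $p\ge2$,
\[
\|X^\top AX-\E X^\top AX\|_{L_p}\le CL^2\big(\sqrt p\,\|A\|_F+p\,\|A\|_{\op}\big).
\]
\end{thm}

Motivated by Johnson-Lindenstrauss embeddings with Kronecker structure, Bamberger, Krahmer and Ward \cite{BKW} extended this inequality to $X=X^{(1)}\otimes\dots\otimes X^{(d)}$. The quadratic form is then a polynomial of degree $2d$ in which every vector $X^{(l)}$ appears twice. Their main theorem bounds its moments by norms of the partial traces of $A$ and shows that the bound is sharp for Gaussian vectors. The purpose of this paper is to prove that theorem from first principles.

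\subsection{Previous work}

The proof in \cite{BKW} has two layers. The first is a reduction to decoupled Gaussian chaos. It separates diagonal from off-diagonal terms along every axis, and uses inclusion-exclusion, decoupling, stochastic domination, Gaussian decoupling and a lemma on norms of diagonal restrictions. As noted in \cite{BKW}, one can instead start from the general polynomial inequalities of Adamczak and Wolff \cite{AW}.

On both routes the second layer is Lata{\l}a's moment estimate for Gaussian chaos \cite{La}, and its upper bound is the real difficulty. Lata{\l}a proved it by induction on the order, using a chaining bound for the injective norm of a Gaussian random tensor. Lehec \cite{Le} simplified that step with generic chaining. The simplest earlier proof known to us is due to Aden-Ali \cite{AA}. He bounds the expected injective norm by the PAC-Bayesian lemma applied to shifted Gaussian measures, passes to moments by Gaussian concentration, and then runs Lata{\l}a's induction. Wang \cite{Wa} applies the shift argument directly to moments, and Meller \cite{Me} extends it to other distributions. Zhao \cite{Zh} proves a Banach-valued version by an induction based on a comparison inequality from \cite{BMM}. All these proofs estimate the supremum of a random process.

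\subsection{Overview of our contribution}

Our proof needs no supremum of a random process, no entropy or concentration inequality, and no induction on the order in the Gaussian upper bound. It rests on two observations.

First, let $G$ be a decoupled Gaussian chaos and $p$ an even integer. In $\E[G\cdot G^{p-1}]$, integrate by parts every Gaussian variable of the first factor. The chain rule produces a sum over partitions, and each term is the coefficient array tested against one derivative of $G$ per block. This is exactly what Lata{\l}a's norms measure. Each derivative is smaller than $G$ in $L_p$ by a factor of order $\sqrt p$, so H\"older's inequality finishes the proof.

Second, $X^\top AX$ is an affine function of $(\xi,\xi,\xi^2-1)$ for each coordinate $\xi$. We show that this triple may be replaced by $(Kg,Kh,K^2gh)$, where $g,h$ are independent Gaussians. The replacement performs decoupling and Gaussian comparison at once, on and off the diagonal.

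We are not aware of earlier uses of these two arguments, but their ingredients are familiar. Integrating by parts against a power is a standard way to estimate moments, for instance of random matrices \cite{Tr}. Lemma~\ref{lem:der} is an elementary relative of the Gaussian Bernstein-Markov inequalities \cite{EI}. Replacing one coordinate at a time is Lindeberg's device, and the comparison of even moments after symmetrization appears in Lata{\l}a's argument in the appendix of \cite{BM}. The lower bound uses the usual conditioning argument for Gaussian chaos \cite{La} and the polarization behind Gaussian decoupling \cite{Kw,AG}. In Subsection~\ref{sec:conc} we expose one factor of $X$ at a time, following Vershynin \cite{Ve}.

\subsection{Notation}

We write $\|Y\|_{L_p}=(\E|Y|^p)^{1/p}$ and $\|Y\|_{\psi_2}=\sup_{p\ge1}\|Y\|_{L_p}/\sqrt p$. For $g\sim N(0,1)$ we put $\gamma_p=\|g\|_{L_p}$. The Frobenius and spectral norms of a matrix are $\|\cdot\|_F$ and $\|\cdot\|_{\op}$.

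An array $B$ with a finite set of axes $T$ has real entries $B_\bi$, where $\bi=(i_l)_{l\in T}$ and $i_l\in[n_l]=\{1,\dots,n_l\}$. The restriction of $\bi$ to $J\subset T$ is $\bi_J$. The entrywise inner product of arrays is $\langle\cdot,\cdot\rangle$, with norm $\|\cdot\|_2$. The \emph{Gaussian chaos} of $B$ is
\[
G_B=\sum_\bi B_\bi\prod_{l\in T}g^{(l)}_{i_l},
\]
where the $g^{(l)}\in\R^{n_l}$ are independent standard Gaussian vectors.

Let $N=n_1\cdots n_d$ and $n_{l+d}=n_l$. We identify a matrix $A\in\R^{N\times N}$ with the array with axes $[2d]$ for which
\[
\langle A,V_1\otimes\dots\otimes V_d\rangle=\sum_\bi A_\bi\prod_{l=1}^d(V_l)_{i_l,i_{l+d}}
\qquad\text{for all }V_l\in\R^{n_l\times n_l}.
\]
For $\emptyset\ne S\subset[d]$, the \emph{partial trace} $A^S$ is the array with axes $S\cup(S+d)$ obtained by setting $i_{l+d}=i_l$ and summing over $i_l$ for every $l\in[d]\setminus S$. In \cite{BKW} it is denoted by $\mathbf A^{(I)}$ with $I=[d]\setminus S$. By definition,
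\begin{equation}\label{eq:GS}
G_{A^S}=\langle A,V_1\otimes\dots\otimes V_d\rangle,\qquad
V_l=\begin{cases}g^{(l)}(g^{(l+d)})^\top&\text{if }l\in S,\\ Id&\text{if }l\notin S.\end{cases}
\end{equation}

\subsection{Previous relevant results}

The bounds are expressed through the norms introduced in \cite{La}.

\begin{definition}\label{def:norm}
For an array $B$ with axes $T$ and a partition $\cP$ of $T$ into $|\cP|$ nonempty blocks, let
\[
\|B\|_\cP=\sup\Big\{\sum_\bi B_\bi\prod_{J\in\cP}u^J_{\bi_J}\ :\ u^J\text{ is an array with axes }J,\ \|u^J\|_2\le1\Big\}.
\]
\end{definition}

Lata{\l}a's theorem states that for $p\ge2$ the quantities $\|G_B\|_{L_p}$ and $\sum_\cP p^{|\cP|/2}\|B\|_\cP$ agree up to factors depending only on $|T|$. We assume neither this result nor Theorem~\ref{thm:hw}. Both are reproved below.

\section{Main results}

Throughout, $X^{(1)}\in\R^{n_1},\dots,X^{(d)}\in\R^{n_d}$ are independent random vectors. Their entries are independent, with mean $0$, variance $1$ and $\psi_2$ norm at most $L$, where $L\ge1$. We set $X=X^{(1)}\otimes\dots\otimes X^{(d)}$. We begin with the concentration inequality.

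\begin{thm}[Theorem 2.1 in \cite{BKW}]\label{thm:conc}
Let $n_1=\dots=n_d=n$ and $0\ne A\in\R^{n_0\times n^d}$. There is $c=c(d,L)>0$ such that for $t>0$ and $\tau=t/\|A\|_{\op}$,
\[
\mathbb P\big(\big|\|AX\|_2-\|A\|_F\big|>t\big)\le
\begin{cases}
e^2\exp(-c\,\tau^2/n^{d-1})&\text{if }\tau\le n^{d/2},\\[2pt]
e^2\exp(-c\,\tau^{2/d})&\text{if }\tau\ge n^{d/2},\\[2pt]
e^2\exp\Big(-\dfrac{c\,t^2}{n^{(d-1)/2}\|A\|_F^2}\Big)&\text{if }\|A\|_{\op}\le\dfrac{t}{n^{(d-1)/4}}\le\|A\|_F.
\end{cases}
\]
\end{thm}

\begin{rem}
The statement in \cite{BKW} suppresses the dependence of $c$ on $L$, which is present in its proof and is necessary. To see this, take $d=n=1$, $A=1$, and $X=\pm s$ with probability $1/(2s^2)$ each and $X=0$ otherwise. For $t=s/2>1$ the left side equals $s^{-2}$, so $c$ must tend to $0$ as $s\to\infty$.
\end{rem}

This will follow from the main theorem, the Hanson-Wright inequality for random tensors.

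\begin{thm}[Theorem 2.3 in \cite{BKW}]\label{thm:main}
For $A\in\R^{N\times N}$ and $p\ge2$, define
\[
m_p(A)=\sum_{\emptyset\ne S\subset[d]}\ \sum_{\cP}p^{|\cP|/2}\|A^S\|_\cP,
\]
where $\cP$ runs over the partitions of $S\cup(S+d)$. Then
\[
\|X^\top AX-\E X^\top AX\|_{L_p}\le(36L)^{2d}\,m_p(A).
\]
Suppose moreover that the $X^{(l)}$ are standard Gaussian (so that one may take $L=1$), and that for every $l\in[d]$ the entries $A_\bi$ are unchanged by exchanging $i_l$ and $i_{l+d}$. Then, with $\tilde C(d)>0$ depending only on $d$,
\[
\|X^\top AX-\E X^\top AX\|_{L_p}\ge\tilde C(d)\,m_p(A).
\]
\end{thm}

The quantity called $m_p$ in \cite{BKW} is $L^{2d}m_p(A)$. The core of the proof is the following form of Lata{\l}a's theorem, with explicit constants.

\begin{thm}\label{thm:gauss}
Let $B$ be an array with axes $T\ne\emptyset$, and let $\cP$ run over the partitions of $T$. Then
\begin{align}
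\|G_B\|_{L_p}&\le\sum_\cP(p/\gamma_p)^{|\cP|}\,\|B\|_\cP&&\text{for even integers }p\ge2,\label{eq:up}\\
\|G_B\|_{L_p}&\ge\max_\cP\gamma_p^{|\cP|}\,\|B\|_\cP&&\text{for real }p\ge2.\label{eq:low}
\end{align}
\end{thm}

\section{Main proofs}

\subsection{Preliminaries}

Stirling's inequality gives $\gamma_p^p=2^{p/2}\,\Gamma(\frac{p+1}2)/\sqrt\pi\ge\sqrt{2/e}\,(p/e)^{p/2}$, and hence
\begin{equation}\label{eq:gamma}
\gamma_p\ge\sqrt p/2\qquad(p\ge2).
\end{equation}

Let $G=G_B$ and $\emptyset\ne J\subset T$. Differentiating $G$ once in each of the vectors $g^{(l)}$, $l\in J$, gives a random array $D_JG$ with axes $J$:
\[
(D_JG)_{\bi_J}=\Big(\prod_{l\in J}\frac{\partial}{\partial g^{(l)}_{i_l}}\Big)G=\sum_{\bi_{T\setminus J}}B_\bi\prod_{l\in T\setminus J}g^{(l)}_{i_l}.
\]
Both halves of Theorem~\ref{thm:gauss} come from the next lemma.

\begin{lem}\label{lem:der}
For $p\ge2$ and $\emptyset\ne J\subset T$, we have $\gamma_p\big\|\,\|D_JG\|_2\big\|_{L_p}\le\|G\|_{L_p}$.
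\end{lem}

\begin{proof}
Fix $j\in J$. Given all vectors other than $g^{(j)}$, the variable $G$ is centered normal with variance $Q=\|D_{\{j\}}G\|_2^2$. Thus $\|G\|_{L_p}^2=\gamma_p^2\|Q\|_{L_{p/2}}$. The monomials $\prod_{l\in J\setminus\{j\}}g^{(l)}_{i_l}$ are orthonormal, so integrating $Q$ over the vectors $g^{(l)}$, $l\in J\setminus\{j\}$, gives $\|D_JG\|_2^2$. By Jensen's inequality this integration does not increase the $L_{p/2}$ norm.
\end{proof}

\subsection{Proof of the upper bound}

\subsubsection{Required tools}

\begin{proof}[Proof of Theorem~\ref{thm:gauss}, inequality \eqref{eq:up}]
Let $G=G_B$ and $\varphi(x)=x^{p-1}$. Since $p$ is even, $\|G\|_{L_p}^p=\E[G\varphi(G)]$. Expand the first factor $G$, and apply the identity $\E[g f(g)]=\E f'(g)$ for polynomials $f$ to each of the independent variables $g^{(l)}_{i_l}$, $l\in T$. This gives
\begin{align*}
\|G\|_{L_p}^p&=\sum_\bi B_\bi\,\E\Big[\Big(\prod_{l\in T}\frac{\partial}{\partial g^{(l)}_{i_l}}\Big)\varphi(G)\Big]
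=\sum_\cP\E\Big[\varphi^{(|\cP|)}(G)\sum_\bi B_\bi\prod_{J\in\cP}(D_JG)_{\bi_J}\Big].
\end{align*}
The second equality is the chain rule in Fa\`a di Bruno's form: each successive derivative either falls on $\varphi$ and opens a new block, or falls on a factor $D_JG$ and joins the block $J$.

Partitions with $\kappa=|\cP|\ge p$ contribute zero. For the others, Definition~\ref{def:norm}, H\"older's inequality for $p-1$ factors in $L_p$, and Lemma~\ref{lem:der} bound the contribution by
\[
p^\kappa\|B\|_\cP\;\E\Big[|G|^{p-1-\kappa}\prod_{J\in\cP}\|D_JG\|_2\Big]
\le p^\kappa\|B\|_\cP\,\|G\|_{L_p}^{p-1-\kappa}\Big(\frac{\|G\|_{L_p}}{\gamma_p}\Big)^{\kappa}.
\]
Sum over $\cP$ and divide by $\|G\|_{L_p}^{p-1}$, which we may assume is nonzero.
\end{proof}

The passage from subgaussian to Gaussian variables needs only the following lemma.

\begin{lem}\label{lem:one}
Let $\xi$ have mean $0$, variance $1$ and $\|\xi\|_{\psi_2}\le L$. Let $g,h$ be independent $N(0,1)$ variables and $K=12L$. For every affine function $f:\R^3\to\R$ and every even integer $p\ge2$,
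\[
\|f(\xi,\xi,\xi^2-1)\|_{L_p}\le\|f(Kg,Kh,K^2gh)\|_{L_p}.
\]
\end{lem}

\begin{proof}
Write $f(y)=a+b_1y_1+b_2y_2+b_3y_3$, $Y=(\xi,\xi,\xi^2-1)$ and $Z=(Kg,Kh,K^2gh)$. Let $Y'$ be an independent copy of $Y$. For even $k\ge2$, \eqref{eq:gamma} gives
\begin{align*}
\|3(Y_j-Y_j')\|_{L_k}&\le6L\sqrt k\le K\gamma_k=\|Z_j\|_{L_k}\qquad(j=1,2),\\
\|3(Y_3-Y_3')\|_{L_k}&\le6\|\xi\|_{L_{2k}}^2\le12L^2k\le K^2\gamma_k^2=\|Z_3\|_{L_k}.
\end{align*}
We claim that for $j=1,2,3$,
\[
\|a+3b_jY_j\|_{L_p}\le\|a+3b_j(Y_j-Y_j')\|_{L_p}\le\|a+b_jZ_j\|_{L_p}\le\|f(Z)\|_{L_p}.
\]
The first inequality is Jensen's, as $\E Y_j'=0$. For the second, expand the $p$th powers by the binomial theorem. Both $Y_j-Y_j'$ and $Z_j$ are symmetric, so only even moments remain, and their coefficients are nonnegative because $p$ is even. The third is Jensen's again, since $\E[Z_i\mid Z_j]=0$ for $i\ne j$. Indeed, a suitable change of the signs of $g$ and $h$ fixes $Z_j$ and negates the other two coordinates.

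Finally, $f(Y)=\frac13\sum_{j=1}^3(a+3b_jY_j)$, and the triangle inequality completes the proof.
\end{proof}

\subsubsection{Proof of Theorem~\ref{thm:main}, upper bound}

Let $q$ be an even integer with $p\le q\le2p$, and let $K=12L$. Since $\E XX^\top=Id$,
\begin{equation}\label{eq:F}
F:=X^\top AX-\E X^\top AX=\Big\langle A,\bigotimes_{l=1}^dX^{(l)}(X^{(l)})^\top\Big\rangle-\tr A.
\end{equation}

\textbf{Step 1: Replacing the coordinates.}
Attach a triple of variables $(u^{(l)}_i,v^{(l)}_i,w^{(l)}_i)$ to every $l\in[d]$ and $i\in[n_l]$. Let $W_l$ be the matrix with diagonal entries $w^{(l)}_i$ and with $(i,j)$ entry $u^{(l)}_iv^{(l)}_j$ for $i\ne j$. Then
\[
\Phi=\Big\langle A,\bigotimes_{l=1}^d(Id+W_l)\Big\rangle-\tr A
\]
is an affine function of each triple when the others are fixed.

For the triples $(X^{(l)}_i,X^{(l)}_i,(X^{(l)}_i)^2-1)$ we have $Id+W_l=X^{(l)}(X^{(l)})^\top$, so $\Phi=F$. Replace these triples, one at a time, by
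\[
\big(Kg^{(l)}_i,\ Kg^{(l+d)}_i,\ K^2g^{(l)}_ig^{(l+d)}_i\big),
\]
with the Gaussian vectors independent of the $X^{(l)}$. By Lemma~\ref{lem:one}, applied conditionally on the other triples, no replacement decreases $\|\Phi\|_{L_q}$. At the end $W_l=K^2g^{(l)}(g^{(l+d)})^\top$. Multiplying out the Kronecker product and using \eqref{eq:GS}, we obtain
\[
\|F\|_{L_p}\le\|F\|_{L_q}\le\Big\|\sum_{\emptyset\ne S\subset[d]}K^{2|S|}G_{A^S}\Big\|_{L_q}.
\]

\textbf{Step 2: Applying the Gaussian bound.}
By \eqref{eq:gamma}, $q/\gamma_q\le2\sqrt q\le3\sqrt p$. The triangle inequality and \eqref{eq:up} therefore give
\[
\|F\|_{L_p}\le K^{2d}\sum_{\emptyset\ne S\subset[d]}\sum_\cP(3\sqrt p)^{|\cP|}\|A^S\|_\cP\le(36L)^{2d}m_p(A).\tag*{\qed}
\]

\subsection{Proof of the lower bound}

\subsubsection{Required tools}

\begin{proof}[Proof of Theorem~\ref{thm:gauss}, inequality \eqref{eq:low}]
Fix $\cP$ and arrays $u^J$, $J\in\cP$, with $\|u^J\|_2\le1$. For a block $J$, Lemma~\ref{lem:der} and the Cauchy-Schwarz inequality give
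\[
\|G_B\|_{L_p}\ge\gamma_p\|\langle D_JG_B,u^J\rangle\|_{L_p}.
\]
Here $\langle D_JG_B,u^J\rangle$ is the Gaussian chaos of the array with axes $T\setminus J$ obtained by contracting $B$ with $u^J$. Repeating the step for the remaining blocks yields
\[
\|G_B\|_{L_p}\ge\gamma_p^{|\cP|}\Big|\sum_\bi B_\bi\prod_{J\in\cP}u^J_{\bi_J}\Big|.
\]
Now take the supremum over the $u^J$.
\end{proof}

\subsubsection{Proof of Theorem~\ref{thm:main}, lower bound}

Fix $\emptyset\ne S\subset[d]$ and let $V_l$ be as in \eqref{eq:GS}. Take independent uniform signs $\sigma_l$, $l\in S$, independent of the Gaussian vectors. We may realize the independent standard Gaussian vectors $X^{(l)}$ as
\[
X^{(l)}=\frac{g^{(l)}+\sigma_lg^{(l+d)}}{\sqrt2}\quad(l\in S),\qquad X^{(l)}=g^{(l)}\quad(l\notin S).
\]
Let $\E'$ denote integration over the signs and over the $g^{(l)}$ with $l\in[d]\setminus S$. Then
\[
\E'\big[\sigma_lX^{(l)}(X^{(l)})^\top\big]=\tfrac12(V_l+V_l^\top)\quad(l\in S),\qquad
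\E'\big[X^{(l)}(X^{(l)})^\top\big]=V_l\quad(l\notin S),
\]
and different $l$ involve independent variables. By the symmetry assumption, $\langle A,V_1\otimes\dots\otimes V_d\rangle$ is unchanged when any of the factors are transposed. Also $\E'\prod_{l\in S}\sigma_l=0$, which removes the constant term in \eqref{eq:F}. Hence
\[
\E'\Big[F\prod_{l\in S}\sigma_l\Big]=G_{A^S}.
\]
Jensen's inequality, \eqref{eq:low} and \eqref{eq:gamma} now give, for every partition $\cP$ of $S\cup(S+d)$,
\[
\|F\|_{L_p}\ge\|G_{A^S}\|_{L_p}\ge4^{-d}p^{|\cP|/2}\|A^S\|_\cP.
\]
The number of pairs $(S,\cP)$ depends only on $d$, so summing over them proves the lower bound.\qed

\subsection{Concentration of $\|AX\|_2$}\label{sec:conc}

Only the case $d=1$ of Theorem~\ref{thm:main} is needed here. The letter $C$ denotes constants depending only on $d$ and $L$.

\begin{proof}[Proof of Theorem~\ref{thm:conc}]
\textbf{Step 1: One vector.}
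We first recall the standard deduction (compare \cite{RV}) that for every matrix $H$ with $n$ columns and every $p\ge2$,
\begin{equation}\label{eq:onevec}
\big\|\,\|HX^{(l)}\|_2-\|H\|_F\big\|_{L_p}\le C\sqrt p\,\|H\|_{\op}.
\end{equation}
Assume $\|H\|_{\op}=1$, and put $a=\|HX^{(l)}\|_2$ and $b=\|H\|_F$. Theorem~\ref{thm:main}, applied to $H^\top H$ and the single vector $X^{(l)}$, gives $\|a^2-b^2\|_{L_p}\le C(\sqrt p\,b+p)$. Then \eqref{eq:onevec} follows from $|a-b|\le|a^2-b^2|/b$ if $b\ge\sqrt p$, and from $|a-b|\le|a^2-b^2|^{1/2}$ otherwise. Taking $H=Id$ shows that $\big\|\,\|X^{(l)}\|_2\big\|_{L_p}\le\sqrt n+C\sqrt p$.

\textbf{Step 2: Telescoping.}
Let $R_l=\|A(X^{(1)}\otimes\dots\otimes X^{(l)}\otimes Id_{n^{d-l}})\|_F$, so that $R_0=\|A\|_F$ and $R_d=\|AX\|_2$. Consider the linear map
\[
H_l:\ x\mapsto A(X^{(1)}\otimes\dots\otimes X^{(l-1)}\otimes x\otimes Id_{n^{d-l}}),
\]
whose values we regard as vectors. It is independent of $X^{(l)}$ and satisfies
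\[
\|H_lX^{(l)}\|_2=R_l,\qquad\|H_l\|_F=R_{l-1},\qquad
\|H_l\|_{\op}\le\|A\|_{\op}\,n^{(d-l)/2}\prod_{j<l}\|X^{(j)}\|_2.
\]
Applying \eqref{eq:onevec} conditionally on $H_l$ and using independence, we get
\[
\|R_l-R_{l-1}\|_{L_p}\le C\sqrt p\,(\sqrt n+\sqrt p)^{d-1}\|A\|_{\op}.
\]
Summation over $l$ gives, for $p\ge2$,
\begin{equation}\label{eq:tele}
\big\|\,\|AX\|_2-\|A\|_F\big\|_{L_p}\le C\|A\|_{\op}\max\big\{(p\,n^{d-1})^{1/2},\,p^{d/2}\big\}.
\end{equation}

\textbf{Step 3: Tail bounds.}
Set $p=c\min\{\tau^2/n^{d-1},\tau^{2/d}\}$, with $c=c(d,L)\le1$ so small that the right side of \eqref{eq:tele} is at most $t/e$. If $p\ge2$, Markov's inequality bounds the probability in the theorem by $e^{-p}$. Thus it is at most $e^{2-p}$ in all cases. The minimum equals its first term when $\tau\le n^{d/2}$ and its second when $\tau\ge n^{d/2}$, which proves the first two bounds. In the third range the stated bound is at least $e^{2-c}>1$, so it holds trivially.
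\end{proof}

\section{Discussion}

The whole proof of Theorem~\ref{thm:main}, including Lata{\l}a's theorem, uses only Gaussian integration by parts, the chain rule, the binomial theorem, Stirling's bound \eqref{eq:gamma}, and the inequalities of Jensen, H\"older and Minkowski. The partitions come from the chain rule, and the partial traces come from multiplying out $\bigotimes_l(Id+W_l)$. The constant in the upper bound is explicit and exponential in $d$.

The argument bypasses the auxiliary decoupling inequality of \cite[Theorem 2.5]{BKW}, which holds without subgaussian assumptions, and we do not reprove it. Our proof is also specific to real-valued chaos, so it does not replace the methods of \cite{Me,Zh} in the more general settings treated there.

\end{document}
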